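# Symbolic walks on baker and random networks: limit cycles, arithmetic and trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the symbolic walk, in which a walker repeats a fixed strip of link labels, on the Ulam network of the baker map. On a grid of $N=n\times n$ cells, the limit cycles follow explicit periodic orbits, determined by the strip and by the odd part $m$ of $n$. The preference for the shortest orbits, found numerically by Ermann and Carlo, holds only while $m$ stays bounded. As $m$ grows, longer orbits take over and the cycles equidistribute, at a rate that we show to be optimal. The mean cycle size is governed by the multiplicative order of 2 modulo $m$ and obeys no power law. At every size, at least half of the walkers condense on $O(\sqrt N\log N)$ nodes. On random regular networks, in contrast, we prove that every strip is trapped near its starting point.

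## I. Introduction

Walks are among the simplest probes of a network, and transport and routing problems have motivated many rules for moving on one. Besides random walks, there are deterministic rules that end in a cycle [1], so that the cycles carry information about the medium. This is especially appealing for Ulam networks, whose nodes are phase space cells of a chaotic map [2]. There one may hope to read the dynamics of the map from the fate of the walker.

Ermann and Carlo [3] introduced the symbolic walk (SW) for this purpose and simulated it with strips of length four. On the baker network they found that limit cycles strongly favor the nodes of the shortest periodic orbits. They also fitted a mean cycle size proportional to $N^{0.27\pm0.09}$, with large fluctuations. On random regular networks the mean size appeared to be constant. We know of no later derivation of these observations.

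The closest rigorous results concern other models. White [4] used local traps to show that the walk with strip $12\ldots k$ and random labels cycles almost surely on lattices. Chapuy and Perarnau [5] studied the iteration of a word in random directed automata. Grigorchuk, Leemann and Nagnibeda [6] described de Bruijn graphs, which include the baker networks with $n=2^s$, through the lamplighter group. Li and Tan [7] analyzed the baker map in binary arithmetic. Erratic periods of arithmetic origin are familiar from cat maps [8].

Here we treat strips of any length. We identify the orbits that the walkers follow, with exact periods and basin sizes, and obtain a necessary and sufficient condition for the short-orbit effect. We replace the fitted exponent by an arithmetic law. For random networks we construct a trap for every strip, which turns the distinction between the two kinds of network into a theorem. All results are analytical.

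Section II defines the models and states the results. Section III derives them and compares them with the visit counts published in [3]. Section IV contains our conclusions.

## II. The SW on baker and random networks

### A. The walk

In a $k$-regular network with $N$ nodes, label the links leaving each node by $1,\dots,k$. Let $B(i,a)$ be the neighbor of $i$ along link $a$. A strip $\nu=\nu_0\ldots\nu_{L-1}$, extended periodically, defines the walk
$$i_{t+1}=B(i_t,\nu_t).$$
The pair $(i_t,\,t\bmod L)$ is eventually periodic, and its periodic part is the *limit cycle*.

A *walker* is a pair $(i_0,\nu)$, and $\langle\cdot\rangle$ is the average over all $Nk^L$ walkers. As in [3], $d_{lc}$ is the number of distinct nodes on the limit cycle and $d_t$ is the number of distinct nodes ever visited. The number of walkers whose limit cycle contains node $i$ is $\phi_{\rm d}(i)$.

Constants $C,c>0$ depend only on $k$ and $L$ and may change from line to line. The sign $\asymp$ means equality up to such constants.

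### B. The networks

The random network is a uniformly chosen simple $k$-regular graph, with $k\ge3$. It carries the *increasing labelling*, which orders the neighbors of each node by their numbers.

The baker map is
$$T(q,p)=\bigl(2q-\epsilon,\ (p+\epsilon)/2\bigr),\qquad \epsilon=\lfloor 2q\rfloor .$$
It shifts the two-sided sequence of binary digits in $q=0.\epsilon_0\epsilon_1\ldots$ and $p=0.\epsilon_{-1}\epsilon_{-2}\ldots$. We count $(1,1)$ as a fixed point.

Divide the square into cells $(x,y)$, with $0\le x,y<n$, numbered $1+x+ny$. Write $n=2^sm$ with $m$ odd. Each cell is linked to two forward neighbors $F_0,F_1$ and two backward neighbors $G_0,G_1$, counted with multiplicity. The relations $F_a(x,y)=(x',y')$ and $G_b(x',y')=(x,y)$ hold when
$$2x+a=x'+n\epsilon,\qquad y+n\epsilon=2y'+b,\qquad a,b,\epsilon\in\{0,1\}.\tag{1}$$
The *dynamical labelling* assigns the four symbols to $F_0,F_1,G_0,G_1$.

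Reference [3] describes the increasing labelling and regards the choice as immaterial. The choice does matter (Theorem 5), and the visit counts published there match the dynamical labelling (Sec. III E). Theorems 1–3 therefore use the latter.

The *height* $h_t$ is the number of forward minus backward moves up to time $t$, and $\delta=h_L$ is the *drift*. At least half of the strips have $\delta\neq0$; we call their walkers *drifting*. The reflection $x\leftrightarrow y$ exchanges $F$ and $G$, so it suffices to describe $\delta\ge0$.

We call $n$ *commensurate* if $2^{\lfloor (L-1)/2\rfloor}$ divides it. For the length $L=4$ used in [3], every even $n$ is commensurate.

Suppose $\delta>0$. Let $t_*<L$ be the first time at which the height takes its minimum $h_*$. Let $F_{a_i}$ be the last move made from height $h_*+i$. The digits $a_i$ have period $\delta$, and we put
$$\xi_i=0.a_ia_{i+1}\ldots\in[0,1],\qquad \xi=\xi_0 .$$
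For $0\le j<m$, the number $(j+\xi)/m$ has odd denominator. It is therefore the $q$ coordinate of a unique periodic point $z_j$ of $T$. The period $P_j$ of $z_j$ is the order of 2 modulo that denominator.

Finally, for odd $d$ let $\ell(d)$ be the order of 2 modulo $d$, with $\ell(1)=1$. With $\varphi$ denoting Euler's function, define
$$g(m)=\frac1m\sum_{d\mid m}\varphi(d)\,\ell(d),\qquad\text{so that}\quad \frac{\varphi(m)}m\,\ell(m)\le g(m)\le \ell(m).$$

### C. Results

**Theorem 1 (limit cycles).** Fix a strip.

(a) Let $\delta>0$ and let $n$ be commensurate. The initial nodes split into $m$ classes of exactly $N/m$ nodes each. On its limit cycle, a walker of class $j$ is within $C/n$ of $T^{h_t-h_*-s}z_j$ at time $t$. The cycle lasts $LP_j/\gcd(P_j,\delta)$ steps, and $P_j/L\le d_{lc}\le LP_j$.

(b) For $\delta>0$ and arbitrary $n$ the same holds, with classes of at most $N/m$ nodes, after discarding a fraction at most $C\ell(m)/m$ of the initial nodes.

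(c) If $\delta=0$, all but at most $Cn$ initial nodes lead within $2L$ steps to a limit cycle with $d_{lc}\le L$.

In particular, any periodic orbit can be selected. If it contains a point with coordinate $q$, take a strip of forward moves with $\xi\equiv mq \pmod 1$. When $n$ is a power of two, this strip sends every node to that orbit.

**Theorem 2 (size and condensation).** For commensurate $n$,
$$\langle d_{lc}\rangle\asymp g(m),$$
and the limit cycles of all drifting walkers lie in a set of at most $Cm$ nodes. For arbitrary $n$,
$$c\,g(m)\le\langle d_{lc}\rangle\le C\ell(m)\log(2m),$$
and the set has at most $Cm\log(2m)$ nodes.

Since $\varphi(m)/m=m^{-o(1)}$, the effective exponent is
$$\alpha_n=\frac{\log\langle d_{lc}\rangle}{\log N}=\frac{\log\ell(m)}{2\log n}+o(1).$$
It has no limit. Indeed $\ell(3^r)=2\cdot3^{r-1}$, so the sizes $n=2^s3^r$ make every point of $[0,1/2]$ a limit point.

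For typical sizes we can use two known results. Kurlberg and Pomerance proved that $\ell(m)\ge n^{1/2}$ for a set of $n$ of density one [9, Thm. 1], which gives $\alpha_n\ge1/4-o(1)$ on that set. Under the generalized Riemann hypothesis, Kurlberg proved that $\ell(m)\ge m^{1-\varepsilon}$ for almost all odd $m$, for each $\varepsilon>0$ [10, Thm. 1]. Under that hypothesis the typical exponent is $1/2$.

**Theorem 3 (short orbits and equidistribution).** Let $n$ be commensurate.

(a) We have $\max_i\phi_{\rm d}(i)\asymp N\ell(m)/m$. For fixed $P$ and large $n$, a cell containing a periodic point of period at most $P$ has $\phi_{\rm d}\le CPN/m$. The cell $(0,0)$ has $\phi_{\rm d}\ge N/m$.

(b) Let $f$ be a function on the square with $|f|\le1$ and Lipschitz constant at most 1. Let $\bar f$ be its time average over a limit cycle. Averaging over drifting walkers,
$$\Bigl\langle\bigl(\bar f-\textstyle\int f\,dq\,dp\bigr)^2\Bigr\rangle\le \frac{C}{\log(2m)} .$$
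This order is attained for $m=2^r-1$. For arbitrary $n$ the bound holds with an extra term $C\ell(m)/m$.

Because $\ell(m)\ge\log_2(m+1)$, the shortest orbits are the most visited, up to a constant factor, **if and only if $m$ stays bounded**. The grids $n=40$ and $n=80$ displayed in [3] both have $m=5$.

If $m$ has $\omega$ distinct prime factors, then $\ell(m)\le 2^{1-\omega}m$. Hence, for every $L$, equidistribution holds along a set of sizes of density one.

**Theorem 4 (random networks).** For every $k\ge3$ and every strip, a walker started at a uniformly chosen node of the random network satisfies
$$\Pr(d_t\ge r)\le Ce^{-cr}\qquad\text{for all } r \text{ and } N .$$
The expectation of $\langle d_{lc}\rangle$ converges to a finite limit as $N\to\infty$.

A walker with $d_t\le r$ stays within $r$ links of its start. So in a random network any set of $o(N)$ nodes, even one chosen after seeing the network, is met by a vanishing fraction of the walkers, with probability tending to one. In the baker network, a set of $O(\sqrt N\log N)$ nodes captures at least half of them. This contrast holds for all large sizes, but it requires labels adapted to the dynamics.

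**Theorem 5 (increasing labels).** On the baker network with the increasing labelling, the fraction of walkers with $d_t>r$ tends to zero as $r\to\infty$, uniformly in $n$. Thus there is no condensation.

## III. Limit cycles and periodic orbits

### A. Local structure

Fix an integer $\rho\ge0$ and put $K=2^\rho$. Call a node $(x,y)$ *aligned* if the following two conditions hold.

1. The digits $\epsilon_0,\dots,\epsilon_{\rho-1}$ of $q$ are constant on the column $x/n\le q<(x+1)/n$.
2. With $E=\sum_{i<\rho}2^i\epsilon_i$ and $Y=\lfloor (y+nE)/K\rfloor$, we have $nE\le KY$ and $K(Y+1)\le n(E+1)$.

If $K$ divides $n$, every node is aligned. In general, the unaligned nodes lie in at most $K$ exceptional columns or in the $K$ lowest or $K$ highest rows. There are thus at most $3Kn$ of them.

For an aligned node, $0\le h\le\rho$ and $u\in\{0,1\}^\rho$, define
$$[h;u]=\Bigl(2^hx+\sum_{i<h}2^{h-1-i}(u_i-n\epsilon_i),\ \ 2^{\rho-h}Y+\sum_{h\le i<\rho}2^{i-h}(u_i-n\epsilon_i)\Bigr).$$
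Condition 1 puts the first coordinate in $[0,n)$, and condition 2 does the same for the second. The node $(x,y)$ is itself $[0;u]$, where $u$ lists the last $\rho$ binary digits of $y+nE$.

The next lemma extends the lamplighter picture of [6] to arbitrary grids.

**Lemma 1.** For $0\le h<\rho$, the move $F_a$ takes $[h;u]$ to level $h+1$ and replaces $u_h$ by $a$. The move $G_b$ takes $[h+1;u]$ to level $h$ and replaces $u_h$ by $b$.

*Proof.* The coordinates $(X_h,Y_h)$ of $[h;u]$ satisfy
$$2X_h+u_h=X_{h+1}+n\epsilon_h,\qquad Y_h+n\epsilon_h=2Y_{h+1}+u_h .$$
Neither $X_h$ nor $Y_{h+1}$ depends on $u_h$. We may therefore set $u_h=a$ in the first relation and $u_h=b$ in the second, which gives Eq. (1). ∎

An *excursion* is a sequence of moves, possibly empty, that returns to its initial height without going below it. Suppose it starts at an aligned node and rises by $\rho'\le\rho$. By Lemma 1, it leaves $x$ unchanged and overwrites the last $\rho'$ digits of $y+nE$ by a pattern that depends only on the excursion. This operation is idempotent and nondecreasing in $y$, and it changes $y$ by less than $K$.

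### B. The orbit followed by a walker

*Proof of Theorem 1.* Let $\delta>0$, and take for $\rho$ the largest drop $h_t-h_{t'}$ with $t\le t'$. A strip has $(L-\delta)/2$ backward moves, so $\rho\le(L-1)/2$. For commensurate $n$, every node is therefore aligned.

From time $t_*$ on, the moves split into *stages*. Stage $i$ is an excursion of height at most $\rho$, followed by $F_{a_i}$. For $i\ge1$ the stages repeat with period $\delta$. Let $(x_i,y_i)$ be the node at the start of stage $i$, and define the class of the walker to be $j=x_0\bmod m$.

*Class sizes.* From a uniformly chosen initial node $v$, make $-h_*$ backward moves with random digits, reaching a node $w$. Each node has two links of each kind, so $w$ is uniform too.

If $w$ is aligned, then $v$ is at level $-h_*$ above it. The walker stays between levels $0$ and $\rho$ until time $t_*$, when it is at level 0. By Lemma 1, $x_0$ is the column of $w$. For commensurate $n$ this makes $x_0$ exactly uniform. In general, discard the $O(n)$ nodes $v$ that can lead to an unaligned $w$. Each class then has at most $N/m$ nodes.

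*The orbit.* As long as the stages start at aligned nodes,
$$x_{i+1}=2x_i+a_i-n\epsilon_i,\qquad y_{i+1}=\tfrac12(y_i+n\epsilon_i+e_i),\qquad |e_i|\le K,\tag{2}$$
where $\epsilon_i=\lfloor(2x_i+a_i)/n\rfloor$. Put $Q_i=(x_i+\xi_i)/n\in[0,1]$. Since $2\xi_i=a_i+\xi_{i+1}$, we obtain the exact relation $Q_{i+1}=2Q_i-\epsilon_i$.

Let $j_i=x_i\bmod m$, and let $A_i<2^s$ be the integer with binary digits $a_i\ldots a_{i+s-1}$. Then $x_{i+s}=2^sj_i+A_i$ and $\xi_{i+s}=2^s\xi_i-A_i$. Hence
$$Q_{i+s}=\frac{j_i+\xi_i}{m},\qquad j_{i+1}\equiv2j_i+a_i\pmod m .\tag{3}$$
For $i\ge s$ we can thus write $T^{i-s}z_j=(Q_i,p_i)$. Comparing $p_{i+1}=(p_i+\epsilon_i)/2$ with Eq. (2) gives
$$|y_i-np_i|\le K+2^{s-i}n .\tag{4}$$
On the limit cycle the last term can be dropped. The formula for $[h;u]$ extends this proximity, with a larger constant, to the nodes inside each stage.

*The period.* For $i\ge s$, the pair $(x_i,\,i\bmod\delta)$ has least period $\Pi=\operatorname{lcm}(P_j,\delta)$. The return map of $y$ over $\Pi$ stages is nondecreasing, so its periodic points are fixed points. The cycle therefore lasts $L\Pi/\delta$ steps. Since $Q_i$ takes $P_j$ values and $\xi_i$ takes at most $\delta$, the cycle meets at least $P_j/\delta$ columns. This proves (a).

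*A bound on the periods.* Put $M=2^\delta-1$, $\xi=A/M$ and $d=m/\gcd(m,jM+A)$. The denominator of $(j+\xi)/m$ divides $dM$. The number $U=2^{\delta\ell(d)}$ equals 1 modulo both $d$ and $M$, so $dM$ divides $U^M-1=(U-1)(1+U+\dots+U^{M-1})$. Thus
$$P_j\ \text{ divides }\ \delta M\ell(d),\quad\text{which divides}\quad \Lambda=\delta M\ell(m).\tag{5}$$

*Unaligned stages.* For (b) we may assume that $K\nmid n$, so that $n<Km$. We may also assume that $n$ is large. Let $i$ be the first stage that starts at an unaligned node. Either $x_i$ is an exceptional column, or $y_i$ is within $K$ rows of the boundary.

Suppose $y_i<K$; the top rows are symmetric. Equation (2) gives
$$2^{-i}y_0+n\sum_{t=1}^i2^{-t}\epsilon_{i-t}<2K .$$
With $H=\lfloor\log_2(n/2K)\rfloor$, it follows that $\epsilon_{i-t}=0$ for $1\le t\le\min(i,H)$. There are two cases.

- If $i<H$, then $x_0<2^{-i}n$ and $y_0<2^{i+1}K$. Every move is at most two-to-one, so these cases account for $O(n\log n)$ initial nodes in total.
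- If $i\ge H$, then $x_{i-H}<2^{-H}n<4K$.

Apart from $O(n\log n)$ initial nodes, a failure therefore requires the sequence $j_i$ of Eq. (3) to meet a fixed set of at most $9K$ residues. This sequence has period dividing $\Lambda$, and each map $j_0\mapsto j_i$ is a bijection. At most $9K\Lambda$ classes are affected. As $(\log n)/n\le C\ell(m)/m$, part (b) follows.

*Zero drift.* After the first minimum of the height, the walker repeats one excursion $D$ of length $L$. Take $\rho=L/2$. By idempotence, $D$ maps every aligned node to a fixed point of $D$. Only $O(n)$ initial nodes lead to an unaligned node at that first minimum, which proves (c). ∎

### C. Size of the limit cycles

*Proof of Theorem 2.* Consider a drifting strip and a stage start on one of its limit cycles. Put $H=s+\lceil\log_2n\rceil$.

If the preceding $H$ stages start at aligned nodes, Eqs. (3) and (4) place the node within $C$ cells of one of $m\delta$ periodic points. This allows $O(m)$ nodes. Otherwise the node comes at most $H$ stages after an unaligned one. This allows $O(nH)$ nodes, and it can happen only when $n$ is not commensurate and $n<Km$. Each stage has at most $L$ moves, so both condensation bounds follow.

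The map $j\mapsto jM+A \bmod m$ is at most $M$-to-one. Exactly $\varphi(d)$ residues $r$ satisfy $m/\gcd(m,r)=d$. Equation (5) therefore gives
$$\frac1m\sum_jP_j\le\delta M^2g(m).$$
So the walkers described by Theorem 1 contribute at most $Cg(m)$ to $\langle d_{lc}\rangle$. The discarded drifting walkers contribute at most $C(\ell(m)/m)\cdot m\log(2m)$.

For zero drift, any cycle of $D$ other than a fixed point consists of unaligned nodes. Thus the $O(n)$ exceptional initial nodes have $d_{lc}=O(n)$, and they contribute $O(1)$ to the mean.

For the lower bound use the strip $F_0\ldots F_0$. It has $\rho=0$, so Theorem 1(a) applies to it for every $n$. Here $\xi=0$, and the mean of $P_j$ is exactly $g(m)$. ∎

### D. Visit counts and equidistribution

*Proof of Theorem 3(a).* By Theorem 1(c), zero-drift walkers contribute $O(n)=O(N/m)$ to any $\phi_{\rm d}(i)$.

For a drifting strip, at most $C$ of the periodic points in Eq. (3) lie within $C/n$ of a given cell. An orbit of period $P'$ is followed by at most $P'$ classes, and $P'\le C\ell(m)$ by Eq. (5). This gives the upper bound on the maximum.

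For the strip $F_0\ldots F_0$, the $\ell(m)$ classes $j=2^i\bmod m$ follow the same orbit. They all pass through a bounded set of cells, which gives the lower bound. Class 0 of this strip ends at $(0,0)$.

Now let $z^*$ have period at most $P$, and suppose a limit cycle passes through its cell. Some point $z$ of the followed orbit is then within $C/n$ of $z^*$. The orbit of $z^*$ stays at distance at least $2^{-P-1}$ from the line $p=1/2$. So $T^{-1}$ applies the same branch to both points for $H$ iterations, where $2^H\ge c\,2^{-P}n$.

After these iterations the two $q$ coordinates differ by at most $C2^P/n^2$. They are fractions with denominators at most $2^Ln$ and $2^P$, so for large $n$ they coincide. Hence $z=z^*$, and at most $P$ classes per strip contribute. ∎

*Proof of Theorem 3(b).* We use the time-averaging argument familiar from quantum ergodicity (see [11] for the baker map). Fix a strip with $\delta>0$, choose $0\le s'<\delta$ with $s'\equiv-s\pmod\delta$, and set
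$$\Psi=\frac1L\sum_{t=t_*}^{t_*+L-1}f\circ T^{h_t-h_*+s'}-\int f .$$
By Theorem 1, $\bar f-\int f$ equals the average of $\Psi$ over the $T^\delta$-orbit of $z_j$, up to $O(1/n)$. This orbit average is unchanged if we replace $\Psi$ by
$$S=\frac1H\sum_{i=0}^{H-1}\Psi\circ T^{\delta i}.$$
By Eq. (3), $T^\delta$ permutes the points $z_j$. Jensen's inequality therefore bounds the mean square of the orbit averages by $m^{-1}\sum_jS(z_j)^2$.

Changing digits outside the positions $-r,\dots,r-1$ changes $\Psi$ by at most $C2^{-r}$. This has two consequences. First, digits are independent under the area measure, so the correlations of $\Psi$ decay exponentially and $\int S^2\le C/H$. Second, $S$ is determined up to $C/H$ by $\epsilon_0,\dots,\epsilon_{\delta H-1}$.

The numbers $(j+\xi)/m$ are equally spaced. For uniform $j$, the law of these $\delta H$ digits is thus within $C2^{\delta H}/m$ of uniform in total variation. Hence
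$$\frac1m\sum_jS(z_j)^2\le\frac CH+\frac{C2^{\delta H}}m .$$
Take $H=\lfloor(\log_2m)/2\delta\rfloor$; for bounded $m$ there is nothing to prove. For arbitrary $n$, the discarded walkers add at most $C\ell(m)/m$.

For sharpness take $m=2^r-1$, $f=q$ and the strip $F_0\ldots F_0$. The $z_j$ run through all $r$-periodic digit sequences except the one consisting of ones. Up to $O(1/n)$, $\bar f$ is the proportion of ones, whose mean square deviation from $1/2$ is asymptotic to $1/(4r)$. ∎

### E. The case $N=1600$

As a consistency check, we evaluate the solution by hand for $n=40$ and $L=4$. Each class has 320 nodes.

Of the 80 strips with positive drift, 17 give each of $\xi=0,\frac13,\frac23,1$. Sixteen of these 17 have drift 2. The other twelve strips give $\xi=A/15$ with $5\nmid A$, which leads to three orbits of period 20. Negative drift doubles the counts on orbits that are symmetric under reflection.

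A strip of drift 2 makes an excursion $F_aG_b$ at every second stage. For half of the digit choices, this passes through a given *side cell*, in which the last digit of $x$ or $y$ is flipped.

For zero drift, Lemma 1 shows that each cycle of shape $FFGG$ attracts 16 walkers and each of shape $FGFG$ attracts 4. Counting cycles with their digits, a generic node lies on 12 and 24 of them, giving 288. A fixed-point cell lies on 8 and 15, giving 188. Adding the contributions:

| Cells | Drifting walkers | Zero drift | $\phi_{\rm d}$ |
|---|---|---|---|
| Orbits $0001$, $0111$ | $2\cdot4\cdot17\cdot320$ | 288 | 43808 |
| Fixed points | $2\cdot17\cdot320$ | 188 | 11068 |
| Side cells of $0001$, $0111$ | $2\cdot4\cdot16\cdot320/4$ | 288 | 10528 |
| Orbits of period 20 | $20\cdot320$ | 288 | 6688 |
| Side cells of fixed points | $2\cdot16\cdot320/2$ | 288 | 5408 |
| Generic cells | 0 | 288 | 288 |

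These are exactly six of the seven values printed in the caption of Fig. 8 of [3]. The seventh is printed as 22808. Our nearest value, for the orbit $01$, is $2\cdot2\cdot17\cdot320+272=22032$. We cannot account for this difference.

### F. Trapping

The idea of using local traps is taken from [4]. The following construction provides one for an arbitrary strip.

**Lemma 2.** Suppose the ball of radius $L+1$ around a node $w$ is a tree. At each node at distance $d$ from $w$, with $1\le d\le L+1$, let the link toward $w$ have label $\nu_{\tau-d}$. A walker at distance $L+1$ from $w$ at time $\tau-L-1$ then visits at most $2L+2$ nodes from that time on.

*Proof.* Let $\lambda_t$ be the distance to $w$ at time $t$, and put $\sigma_t=t-\tau+\lambda_t$. An inward step preserves $\sigma_t$, and an outward step raises it by 2.

If $\sigma_t\equiv0\pmod L$ and $\lambda_t\ge1$, then $\nu_t=\nu_{\tau-\lambda_t}$ and the step is inward. The walker then goes straight to $w$. This applies initially, so it reaches $w$ at time $\tau$.

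After its $L$th outward step, $\sigma_t=2L$ and $\lambda_t\le L$. It again goes straight to $w$, arriving at time $\tau+2L$, and repeats this closed path forever. The approach uses $L+1$ nodes, and the closed path at most $L+1$. ∎

*Proof of Theorem 4.* Use the configuration model, which pairs $kN$ half-links uniformly. It gives a simple graph with probability bounded below, and conditioned on this event it is uniform [12]. It therefore suffices to prove the tail bound in that model. Number the nodes in the order of independent uniform marks in $[0,1]$.

At the first visit to a node, reveal the partners of its unpaired half-links and the marks of the newly discovered nodes. A pairing with an already discovered node is a *collision*. Put $\theta=1/(24k(k+1))$. Call the first visit to $v$ *good* if $v$ has only one paired half-link, leading to the node that discovered it, and both nodes have marks in $[\theta,1-\theta]$.

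Let $r\le\gamma N$, with $\gamma>0$ small and $N$ large. The first visits to the first $r$ nodes involve at most $kr$ pairings. Each is a collision, or reveals a mark outside $[\theta,1-\theta]$, with conditional probability at most $3\theta$. Each such event spoils at most $k+1$ visits, and so does the initial node. By the Chernoff bound, the probability that $d_t\ge r$ and fewer than $r/2$ of these visits are good is at most $Ce^{-cr}$.

At a good visit to $v$, consider the trap of Lemma 2 with $w$ placed $L+1$ levels below $v$, in the unexplored direction. The walker falls into this trap if its next first visits, at most $J=2L+2$ counting $v$, meet two requirements. There must be no collisions, and at each node the discovering neighbor must have a prescribed rank among the $k$ neighbors.

At the $i$th of these visits, require also that the new marks lie in $[2^{-i}\theta,\,1-2^{-i}\theta]$. The mark of the discovering neighbor then has an allowed interval of length at least $2^{-i}\theta$ on each side. So the prescribed rank occurs with probability at least $(2^{-i}\theta)^{k-1}$.

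Hence, whatever the past, each good visit has probability at least $c$ of confining the walker to fewer than $J$ further nodes. Using every $J$th good visit as a trial gives $\Pr(d_t\ge r)\le Ce^{-cr}$ for $r\le\gamma N$. Since $d_t\le N$, the bound extends to all $r$ after decreasing $c$.

Finally, the event $\{d_t\le r,\ d_{lc}=d\}$ depends only on the ball of radius $r+1$ around the start and on the order of its nodes. This ball is a tree with probability tending to one, so the probability of the event converges. The exponential tail then gives convergence of the mean. ∎

*Proof of Theorem 5.* Fix $R$ and put $\rho=2R$. From a uniform initial node make $R$ random backward moves, reaching a uniform node $w$. As $n\to\infty$, this node is aligned with probability tending to one, and its digits $\epsilon_0,\dots,\epsilon_{\rho-1}$ become independent and fair.

The walker starts at level $R$ above $w$. While its level stays in $[0,\rho]$, it moves among the at most $(\rho+1)2^\rho$ nodes $[h;u]$. Their rows are $np_h+O(2^\rho)$, where $p_0$ is the $p$ coordinate of $w$ and $p_{h+1}=(p_h+\epsilon_h)/2$.

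Suppose the digits contain the block $1\,0^{L+2}\,1^{L+2}$. Along the zeros there are $L+1$ consecutive levels with $p_{h-1}-p_{h+1}\ge2^{-L-2}$. Along the final ones there are $L+1$ consecutive levels with $p_{h+1}-p_{h-1}\ge2^{-L-2}$. For large $n$, symbols 1 and 2 therefore move the walker up on the first stretch and down on the second. Symbols 3 and 4 do the opposite.

The strip thus has opposite drifts on the two stretches. Crossing a stretch requires a displacement $L$ inside it. This is impossible in a direction in which the drift is not positive, because a partial strip has fewer than $L$ moves. So the block cannot be crossed in either direction.

Such a block occurs both below and above level $R$ with limiting probability at least $1-Ce^{-cR}$. In that case $d_t\le(\rho+1)2^\rho$. Letting $R\to\infty$ proves the claim, since the finitely many small $n$ are covered by $d_t\le N$. ∎

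One distinction survives every labelling. By Lemma 1 with $\rho=1$, all but $O(n)$ baker nodes lie on a square of four distinct nodes, and some strip of length four traces that square. At least a fraction $1/256-o(1)$ of the walkers with $L=4$ therefore circle a square. In a random regular network this fraction tends to zero, because the expected number of squares is bounded [12].

## IV. Conclusions

With dynamical labels, a drifting SW on the baker network follows the periodic orbit through $q=(j+\xi)/m$. This one formula explains the short-orbit effect of [3] and gives the exact condition for it. It also shows that the mean cycle size fluctuates with the order of 2 modulo $m$. The signature that persists at all sizes is condensation on few nodes, which cannot occur in the random network because every strip is trapped locally.

Some questions remain open. For incommensurate $n$ our classification omits a fraction $O(\ell(m)/m)$ of the walkers, a bound that is uninformative when $\ell(m)$ is comparable to $m$. We have not evaluated the limiting mean cycle size in random networks. Our constants also depend on $L$, so strips whose length grows with the network need a separate analysis.
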